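\documentclass[11pt]{amsart}
\usepackage{mathrsfs,amsthm,amssymb,amsmath}

\theoremstyle{plain}
    \newtheorem{thm}{Theorem}
    \newtheorem{lem}[thm]{Lemma}
    \newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
    \newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Pol}{Pol}
\newcommand{\cl}[1]{\langle #1 \rangle}
\newcommand{\clu}[1]{\langle #1 \rangle_{\mathscr U}}
\newcommand{\A}{{\mathscr A}}
\newcommand{\C}{{\mathscr C}}
\newcommand{\F}{{\mathscr F}}
\newcommand{\M}{{\mathscr M}}
\newcommand{\U}{{\mathscr U}}
\newcommand{\OO}{{\mathscr O}}
\newcommand{\On}{{\mathscr O}^{(n)}}
\newcommand{\Oo}{{\mathscr O}^{(1)}}
\newcommand{\uk}{^{(k)}}
\newcommand{\rest}{{\upharpoonright}}

\title[The chain above the almost unary functions]{A short proof that the clones above the almost unary functions form a chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 08A40; secondary 08A05}
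\keywords{clone lattice, almost unary functions, near-unanimity functions, maximal clones, regular cardinals}

\begin{document}

\begin{abstract}
    Fix an infinite base set whose cardinality is regular. By a theorem of Pinsker, the clones which properly contain
    the clone of almost unary functions form a descending chain of length $\omega$, and each of them is finitely
    generated over the unary functions. We give a short self-contained proof. To a function $f$ we attach the least
    number $\chi(f)$ of weak sets needed to cover its variables. Two direct constructions then show that, modulo the
    almost unary functions, $f$ generates the same clone as the function which returns the second smallest of
    $\chi(f)$ arguments.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The almost unary clone}
    Given a set $X$, write $\On$ for the set of functions from $X^n$ to $X$, and $\OO$ for the union of these sets over
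    $n\geq 1$. A subset of $\OO$ is a \emph{clone} iff it is closed under composition and every projection belongs
    to it.

    Throughout, $X$ is infinite and of regular cardinality, and we identify it with its cardinal. So $X$ is
    well-ordered, a subset of $X$ is bounded iff it has fewer than $|X|$ elements, and a union of fewer than $|X|$
    bounded sets is bounded. We call $f\in\On$ \emph{almost unary} iff there are an index $i$ and a function
    $\gamma\in\Oo$ such that
    $$
        f(x_1,\ldots,x_n)\leq\gamma(x_i)\quad\text{for all } x_1,\ldots,x_n\in X.
    $$
    Equivalently, for some $i$ the function $f$ takes fewer than $|X|$ values whenever $x_i$ is held fixed. Let $\U$
    denote the set of these functions, and $T_1$ the set of its binary members. By regularity we may replace $\gamma(t)$
    by $\sup_{s\leq t}\gamma(s)$ and thus take $\gamma$ monotone. Such bounds compose, so $\U$ is a clone. It contains
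    $\Oo$.

\subsection{Clones above $\U$}
    For a set $\F$ of $k$-ary functions, $\Pol(\F)$ is the clone of all $f\in\OO$ such that $f(g_1,\ldots,g_n)\in\F$
    whenever $g_1,\ldots,g_n\in\F$. G.~Gavrilov \cite{Gav65} proved that on a countable set exactly two maximal clones
    contain $\Oo$, and $\Pol(T_1)$ is one of them. R.~Davies and I.~Rosenberg \cite{DR85} showed that $\Pol(T_1)$ is
    maximal on every regular cardinal, and M.~Goldstern and S.~Shelah \cite{GS02} that no other maximal clone contains
    $\U$. The survey \cite{GP08} gives more background.

    The whole interval $[\U,\OO]$ was determined by M.~Pinsker \cite{Pin04}; see also \cite[Chapter 2]{PinThesis}.
    For $k\geq 2$ let $m_k(x_1,\ldots,x_k)$ be the second smallest of $x_1,\ldots,x_k$, counted with multiplicity, so
    that $m_2$ is the maximum and $m_3$ the median. Let $\M_k$ be the clone generated by $m_k$ and $\U$. Pinsker's
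    theorem says that the clones properly containing $\U$ are precisely
    $$
        \OO=\M_2\supsetneqq\M_3=\Pol(T_1)\supsetneqq\M_4\supsetneqq\cdots,
    $$
    that their intersection is $\U$, and that all of them are finitely generated over $\Oo$. We reprove this as
    Theorem~\ref{THM:interval}, without using any of the results just quoted.

    The original proof compares functions of equal arity by a quasiorder, and shows that modulo $\U$ a function
    generates everything below it. For this, the function is first normalized and then made monotone by a transfinite
    recursion. The classification follows by an induction on the arity, and the top of the chain is treated
    separately with the help of \cite{DR85} and \cite{GS02}. None of these steps is needed here. We attach a number
    $\chi(f)$ to each function $f$. When $\chi(f)=k$ is finite, one substitution recovers $m_k$ from $f$
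    (Lemma~\ref{LEM:down}), and one identity, used repeatedly, recovers $f$ from $m_k$ (Lemma~\ref{LEM:up}).

    Several ingredients are borrowed. Weak sets go back to \cite{GS02}, where one also finds a forerunner of the
    case $k=2$ of Lemma~\ref{LEM:down}. Lemmas~\ref{LEM:closed} and~\ref{LEM:strict}, with their few lines of proof,
    are from \cite{Pin04}. Lemma~\ref{LEM:generate} merges a result of Goldstern \cite{Gol04} on binary functions with
    its extension to all arities in \cite{Pin04}; our single argument for both builds on Goldstern's coding. The
    induction in Lemma~\ref{LEM:up} is the near-unanimity argument of K.~Baker and A.~Pixley \cite{BP75}, and for $k=3$
    a similar induction is used in \cite{Pin04} to build median terms. The number $\chi$ is an analogue of the parameter
    indexing the infinite chains of E.~Post's lattice \cite{Pos41}. The simplification comes from working with $\chi$
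    alone, and from cutting an arbitrary $f$ into finitely many pieces to which the Baker--Pixley argument applies
    directly.

\subsection{Notation}
    The clone generated by $\F\subseteq\OO$ is $\cl{\F}$, and $\F\uk$ is the set of $k$-ary members of $\F$. We
    abbreviate $\cl{\{f\}\cup\U}$ to $\clu{f}$; thus $\M_k=\clu{m_k}$. It is convenient to put $\M_\infty=\U$. When an
    $n$-ary function is under discussion, $N$ stands for $\{1,\ldots,n\}$. A tuple $x\in X^n$ has components $x_i$, and
    $x\rest A$ is its restriction to $A\subseteq N$. Functions are compared pointwise. The least element of $X$ is $0$,
    and $t+1$ is the successor of $t$.

    We fix an injection $p:X^2\to X\setminus\{0\}$, and let $p_\Delta(x,y)$ be $p(x,y)$ if $y<x$, and $0$ otherwise.
    For fixed $x$ this function takes fewer than $|X|$ values, so $p_\Delta\in T_1$.

\section{Properties of functions modulo $\U$}

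\subsection{What generates $\U$}
    The first lemma serves only to exhibit small generating sets. The classification itself does not depend on it.

    \begin{lem}\label{LEM:generate}
        $\U=\cl{\{p_\Delta\}\cup\Oo}=\cl{T_1}$.
    \end{lem}
    \begin{proof}
        Put $\C=\cl{\{p_\Delta\}\cup\Oo}$. Since $\C\subseteq\cl{T_1}\subseteq\U$, it suffices to show $\U\subseteq\C$.
        The sets $p[\{x\}\times X]$ are pairwise disjoint and unbounded, so there is an injection $p':X^2\to X$ with
        $p'(x,y)>x$ for all $x,y$. Define $q$ from $p'$ as $p_\Delta$ was defined from $p$. Then $q$ is a unary function
        of $p_\Delta$, and so $q\in\C$. For $y\in X$ and $x\in X^n$ set
        $$
            q_n(y,x)=q(\ldots q(q(y,x_1),x_2)\ldots,x_n).
        $$
        A nonzero value $q(u,v)$ determines $(u,v)$ and forces $u\neq 0$. Hence $q_n$ is injective on the set where it
        is nonzero. Since $q(u,v)>u$ for $v<u$, this set includes all $(y,x)$ with $y>\max(x_1,\ldots,x_n)$. For an
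        arbitrary $g\in\On$, the function
        $$
            g^*(y,x)=\begin{cases}g(x)&\text{if } q_n(y,x)\neq 0,\\ 0&\text{otherwise}\end{cases}
        $$
        is therefore a unary function of $q_n$ and lies in $\C$. We have $g^*(y,x)\leq g(x)$, with equality if
        $y>\max(x_1,\ldots,x_n)$.

        Now let $f\in\On$ satisfy $f(x)\leq\gamma(x_i)$. The functions $f_j(x)=f^*(x_j+1,x)$, $j\in N$, belong to $\C$.
        Each is at most $f$, and $f_j(x)=f(x)$ if $x_j$ is a largest component of $x$. So with $g$ the $n$-ary maximum,
        $$
            f(x)=g^*(\gamma(x_i)+1,f_1(x),\ldots,f_n(x)),
        $$
        which shows $f\in\C$.
    \end{proof}

    \begin{lem}\label{LEM:closed}
        Let $\C\supseteq\U$ be a clone. If $f\in\C$ and $g\leq f$, then $g\in\C$.
    \end{lem}
    \begin{proof}
        The function $w(x,z)=\min(g(x),z)$ is almost unary, and $g(x)=w(x,f(x))$.
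    \end{proof}

\subsection{Covering the variables by weak sets}

    \begin{defn}
        Let $f\in\On$. A set $A\subseteq N$ is \emph{$f$-weak} iff there is $a\in X^A$ such that $f$ is unbounded on
        $\{x\in X^n: x\rest A=a\}$. Otherwise it is \emph{$f$-strong}. The \emph{covering number} $\chi(f)$ is the least
        number of $f$-weak sets whose union is $N$, and $\chi(f)=\infty$ if there is no such cover.
    \end{defn}

    Subsets of weak sets are weak. The set $N$ is strong, so $\chi(f)\geq 2$ for every $f$. A function is almost unary
    iff some singleton is strong, that is, iff some index lies in no weak set. Thus
    $$
        \chi(f)=\infty\quad\text{iff}\quad f\in\U.
    $$
    Fixing two arguments of $m_k$ bounds it, while fixing one does not. So the $m_k$-weak sets are those with at most
    one element, and $\chi(m_k)=k$.

\subsection{What the covering number means}
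    The next two lemmas are the heart of the proof.

    \begin{lem}\label{LEM:down}
        Let $f\in\On$ and $\chi(f)=k<\infty$. Then $m_k\in\clu{f}$.
    \end{lem}
    \begin{proof}
        Cover $N$ by $f$-weak sets $A_1,\ldots,A_k$. By weakness we can choose tuples $a^j(t)\in X^n$, for
        $1\leq j\leq k$ and $t\in X$, such that $f(a^j(t))\geq t$ and $a^j(t)\rest A_j$ does not depend on $t$.
        For $y\in X^k$ let $j(y)$ be the index of the first smallest component of $y$, and define
        $h=(h_1,\ldots,h_n):X^k\to X^n$ by
        $$
            h(y)=a^{j(y)}(m_k(y)).
        $$
        Then $m_k\leq f(h_1,\ldots,h_n)$, so by Lemma~\ref{LEM:closed} it is enough to check that each $h_i$ is almost
        unary. Pick $l$ with $i\in A_l$. If $j(y)=l$, then $h_i(y)=a^l(0)_i$. If $j(y)\neq l$, then $m_k(y)\leq y_l$.
        In both cases
        $$
            h_i(y)\in\{a^j(t)_i: 1\leq j\leq k,\ t\leq y_l\},
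        $$
        and this set depends only on $y_l$ and has fewer than $|X|$ elements.
    \end{proof}

    \begin{lem}\label{LEM:up}
        Let $f\in\On$, and let $k$ be an integer with $2\leq k\leq\chi(f)$. Then $f\in\M_k$.
    \end{lem}
    \begin{proof}
        We may assume that $f$ is unbounded, as otherwise $f\in\U$. So the empty set is weak. For $t\in X$ put
        $$
            \gamma(t)=\sup\bigl\{f(x): x\in X^n \text{ and } \{j\in N: x_j\leq t\}\text{ is strong}\bigr\}.
        $$
        This supremum lies in $X$: there are fewer than $|X|$ ways to choose a strong set $A$ and a tuple $a\in X^A$
        with components at most $t$, and for each choice $f$ is bounded on $\{x: x\rest A=a\}$. For $x\in X^n$ let
        $$
            L(x)=\{i\in N:\gamma(x_i)<f(x)\}.
        $$
        This set is weak. For suppose it is strong, hence nonempty, and take $i\in L(x)$ with $x_i$ largest. Then
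        $\{j: x_j\leq x_i\}$ contains $L(x)$ and is strong as well. So $f(x)\leq\gamma(x_i)$, contrary to $i\in L(x)$.

        For a family $\A$ of weak sets define
        $$
            f_\A(x)=\begin{cases}f(x)&\text{if } L(x)\in\A,\\ 0&\text{otherwise.}\end{cases}
        $$
        The family of all weak sets gives $f$ itself, so it suffices to prove $f_\A\in\M_k$ by induction on $|\A|$.
        If $|\A|<k$, then some $i\in N$ lies in no member of $\A$, because $k\leq\chi(f)$. Then
        $f_\A(x)\leq\gamma(x_i)$ for all $x$, and $f_\A\in\U$. If $|\A|\geq k$, choose distinct $A_1,\ldots,A_k\in\A$.
        We have
        $$
            f_\A=m_k\bigl(f_{\A\setminus\{A_1\}},\ldots,f_{\A\setminus\{A_k\}}\bigr).
        $$
        Indeed, at a point $x$ the $j$-th argument equals $f_\A(x)$ unless $L(x)=A_j$. This exception occurs for at most
        one $j$, and the argument is then $0$. All $k$ arguments lie in $\M_k$ by the induction hypothesis, and hence
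        so does $f_\A$.
    \end{proof}

    \begin{thm}\label{THM:chi}
        $\clu{f}=\M_{\chi(f)}$ for every $f\in\OO$.
    \end{thm}
    \begin{proof}
        If $\chi(f)=\infty$, both sides are $\U$. Otherwise combine Lemmas~\ref{LEM:down} and~\ref{LEM:up}.
    \end{proof}

\section{The interval $[\U,\OO]$}

\subsection{The chain is strict}

    \begin{lem}\label{LEM:strict}
        For $k\geq 2$, the clone $\Pol(\U\uk)$ contains $\M_{k+1}$ but not $m_k$.
    \end{lem}
    \begin{proof}
        It contains $\U$ because $\U$ is a clone. Among any $g_1,\ldots,g_{k+1}\in\U\uk$, two are bounded by unary
        functions of the same variable, and the maximum of these two bounds is a bound for
        $m_{k+1}(g_1,\ldots,g_{k+1})$. So it contains $m_{k+1}$. On the other hand, applying $m_k$ to the $k$-ary
        projections gives $m_k$, which is not in $\U\uk$.
    \end{proof}

\subsection{The chain is everything}

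    \begin{thm}[Pinsker \cite{Pin04}]\label{THM:interval}
        Let $X$ be an infinite regular cardinal.
        \begin{itemize}
            \item[(i)] Every clone $\C\supsetneqq\U$ equals $\M_k$ for some integer $k\geq 2$.
            \item[(ii)] $\OO=\M_2\supsetneqq\M_3\supsetneqq\M_4\supsetneqq\cdots$, and $\bigcap_{k\geq 2}\M_k=\U$.
            \item[(iii)] $\M_{k+1}=\Pol(\U\uk)$ for all $k\geq 1$. In particular $\M_3=\Pol(T_1)$, and this is the
                unique maximal clone above $\U$.
            \item[(iv)] $\M_k=\cl{\{m_k\}\cup T_1}=\cl{\{m_k,p_\Delta\}\cup\Oo}$ for all $k\geq 2$, and
                $\U=\cl{\{p_\Delta\}\cup\Oo}$. So every clone containing $\U$ is finitely generated over $\Oo$.
        \end{itemize}
    \end{thm}
    \begin{proof}
        (i) Let $k$ be the least value of $\chi$ on $\C$; it is finite since $\C\neq\U$. Lemma~\ref{LEM:down} gives
        $\M_k\subseteq\C$, and Lemma~\ref{LEM:up} gives $\C\subseteq\M_k$.

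        (ii) As $\chi\geq 2$ everywhere and $\chi(m_{k+1})=k+1$, Lemma~\ref{LEM:up} yields $\M_2=\OO$ and
        $\M_{k+1}\subseteq\M_k$. These inclusions are proper by Lemma~\ref{LEM:strict}. The intersection is a clone
        which contains $\U$ and differs from every $\M_k$, so it is $\U$ by (i).

        (iii) For $k=1$ both sides are $\OO$. For $k\geq 2$, by (i) and (ii) the only clone which contains $\M_{k+1}$
        but not $m_k$ is $\M_{k+1}$. Now apply Lemma~\ref{LEM:strict}. The statement on maximal clones follows from
        (i) and (ii).

        (iv) This is Lemma~\ref{LEM:generate}, together with (i).
    \end{proof}

\subsection{Where a given function lies}
    Theorems~\ref{THM:chi} and~\ref{THM:interval}(ii) together give a test for membership.

    \begin{cor}\label{COR:member}
        For all $f,g\in\OO$ we have $f\in\clu{g}$ iff $\chi(f)\geq\chi(g)$. In particular,
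        $\M_k=\{f\in\OO:\chi(f)\geq k\}$.
    \end{cor}

    For $k=3$ this says that $f\in\Pol(T_1)$ iff no two $f$-weak sets cover $N$. The complements of weak sets are called
    \emph{wild} in \cite{Pin04}, so we recover the description given there: any two wild sets meet. The next two
    statements also appear in \cite{Pin04}, the second one for $k=3$.

    \begin{cor}
        Let $2\leq r\leq n$, and let $m^n_r$ return the $r$-th smallest of its $n$ arguments. Then
        $\clu{m^n_r}=\M_{\lceil n/(r-1)\rceil}$.
    \end{cor}
    \begin{proof}
        A set is $m^n_r$-weak iff it has at most $r-1$ elements, so $\chi(m^n_r)=\lceil n/(r-1)\rceil$.
    \end{proof}

    \begin{cor}
        For $k\geq 2$, a function lies in $\M_k$ iff it is bounded above by a member of $\cl{\{m_k\}\cup\Oo}$.
    \end{cor}
    \begin{proof}
        The condition is sufficient by Lemma~\ref{LEM:closed}. Conversely, if $f\in\M_k$, then $\chi(f)\geq k$, and the
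        proof of Lemma~\ref{LEM:up} writes $f$ as a term in $m_k$ applied to almost unary functions. Replace each of
        these by a unary bound. Since $m_k$ is monotone, the result is at least $f$.
    \end{proof}

\end{document}
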